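\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,indentfirst}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Hloc}{H^1_{\mathrm{loc}}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\norm}{N}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{On the Grunwald-Wang number of a commutative algebraic group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that local-global divisibility holds, up to a single integer, on every connected commutative algebraic group over a number field. This integer is bounded in terms of the dimension and of the norms of two places of potentially good reduction. We then ask whether its prime factors are bounded by the dimension and the degree of the field alone. We prove that a positive answer follows from the uniform isogeny conjecture, and that it would bound the torsion primes of all abelian varieties. The answer is unconditionally positive for extensions of products of elliptic curves by linear groups.
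\end{abstract}

\section{Introduction}

Let $G$ be a connected commutative algebraic group of dimension $g$ over a number field $K$ of degree $d$, and let $B$ be its maximal abelian quotient. We look for a positive integer $W$ such that, for all $n\geq 1$ and all $P\in G(K)$,
\begin{equation}
\label{eq:GW}
P\in Wn\,G(K_v)\ \text{ for almost all places $v$}\quad\Longrightarrow\quad P\in n\,G(K).
\end{equation}
For $G=\Gm$ one can take $W=2$, by the Grunwald-Wang theorem. We shall see that such integers always exist, and we call the least one the \emph{Grunwald-Wang number} $W(G,K)$. A prime $p$ is coprime to $W(G,K)$ exactly when the local-global principle of Dvornicich and Zannier \cite{DZ} holds on $G(K)$ for divisibility by every power of $p$.

For $\Gm$, property \eqref{eq:GW} is the local form of the theorem of Chevalley and Bass. J.~Gillibert, F.~Gillibert and Ranieri \cite{GGR} recently made that theorem precise, showing that $H^1(\Gal(K(\zeta_n)/K),\mu_n)$ is killed by the number $\lambda$ of roots of unity in $K$. No statement of this kind holds for general $G$: on some semiabelian varieties there are points of infinite order which become infinitely divisible over the torsion field \cite{JR}. Our first result is that the local form does extend, with a suitable definition of $\lambda$.

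Let $r\leq 2g$ be the rank of the Tate modules $T_pG$, and put $M=r!$. If $\sigma\in\Gal(\bar K/K)$ has eigenvalues $\alpha_1,\dots,\alpha_r$ on $T_pG$, we write $\alpha_I=\prod_{i\in I}\alpha_i$ and set
$$
D_p(\sigma):=\prod_{\emptyset\neq I\subseteq\{1,\dots,r\}}(\alpha_I^M-1)\in\Z_p,\qquad
m_p:=\min_\sigma\ord_pD_p(\sigma),\qquad \lambda:=\prod_pp^{m_p}.
$$
For $G=\Gm$ this is the number of roots of unity in $K$. For a finite Galois module $V$, let $\Hloc(K,V)$ be the group of classes in $H^1(K,V)$ which are trivial at almost all places.

\begin{theorem}
\label{thm:main}
The product $\lambda$ is a positive integer. The number
$$
\big((r+2)!\,\lambda\big)^{5(r+1)^4}
$$
kills $\Hloc(K,G[n])$ for every $n$, and is a multiple of $W(G,K)$.
\end{theorem}

In particular the local-global principle fails for only finitely many primes, and those larger than $r+2$ divide $\lambda$. A single Frobenius element gives a multiple of $\lambda$, away from its residue characteristic. Hence the following bound, which involves neither the height of $B$, nor the extension class of $G$, nor the discriminant of $K$.

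\begin{corollary}
\label{cor:good}
Assume that $B$ has potentially good reduction at two places of distinct residue characteristics and of norm at most $q$. Then $W(G,K)\leq q^{\kappa(g)}$, where $\kappa(g)$ is an effective function of $g$. In particular $W(G,K)\leq (\ell+2)^{2d\kappa(g)}$, where $\ell$ is the number of places at which $B$ does not have potentially good reduction.
\end{corollary}

Much of the work which followed \cite{DZ} aims at the first of the following statements. Each is meant for all $g$ and $d$, and for all number fields $K$ of degree at most $d$.
\begin{enumerate}
\item[(LG)] The primes dividing $W(G,K)$, for $G/K$ of dimension at most $g$, are bounded in terms of $g$ and $d$.
\item[(I)] Two $K$-isogenous abelian varieties of dimension at most $g$ are related by a $K$-isogeny whose degree is bounded in terms of $g$ and $d$.
\item[(T)] The primes dividing $\#A(K)_{\mathrm{tors}}$, for $A/K$ an abelian variety of dimension at most $g$, are bounded in terms of $g$ and $d$.
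\end{enumerate}
Statement (I) is the uniform isogeny conjecture. R\'emond \cite{Remond} showed that it follows from Coleman's conjecture on endomorphism rings. Statement (T) is the strong torsion conjecture for prime orders.

\begin{theorem}
\label{thm:sandwich}
We have $\mathrm{(I)}\Rightarrow\mathrm{(LG)}\Rightarrow\mathrm{(T)}$. Moreover, {\rm (LG)} holds unconditionally in each of the following classes:
\begin{enumerate}
\item[(a)] the groups for which $B$ is geometrically isogenous to a product of elliptic curves;
\item[(b)] the groups for which $B$ has potentially good reduction at some place above $2$.
\end{enumerate}
\end{theorem}

We do not prove (LG) in full, and the second implication shows what this would require. Class (a) contains all groups with $\dim B\leq 1$. Class (b) contains all those for which $B$ has complex multiplication.

The two implications rest on the next two results, both unconditional.

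\begin{theorem}
\label{thm:det}
There is a constant $c(g)$ with the following property. Let $p\geq 2g+3$, and assume that $\Hloc(K,G[p^n])\neq0$ for some $n$. Then either $[K(\zeta_p):K]\leq c(g)$, or the $\F_p[\Gal(\bar K/K)]$-module $B[p]$ has a composition factor whose determinant is a character of order at most $c(g)$.
\end{theorem}

\begin{theorem}
\label{thm:example}
Let $A/K$ be a principally polarised abelian variety of dimension $a$ with a rational point of order $N$. Then there exist a field $K'$ of degree $(4^aa!)^2$ over $K$, and an extension $G$ of $A^2$ by $\Gm^2$ over $K'$, such that $N$ divides $W(G,K')$.
\end{theorem}

Here is how these statements compare with earlier work.
\begin{enumerate}
\item Statement (LG) was known for tori \cite{Illengo,ACP} and for elliptic curves \cite{PRV}. This does not cover their extensions, since Theorem~\ref{thm:example} produces failures which come from the extension class.
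\item F.~Gillibert and Ranieri related failures to rational torsion for abelian varieties of $\GL_2$-type \cite{GR17} and for principally polarised surfaces \cite{GR18}. Theorem~\ref{thm:det} applies in every dimension, with no condition on endomorphisms or polarisations.
\item For a fixed abelian variety, the vanishing of $\Hloc$ for large $p$ is a known consequence of Serre's theorem on homotheties. Corollary~\ref{cor:good} treats all commutative groups and all primes, with a bound that does not use the size of the Galois image.
\item If $A$ is an abelian variety and $\Hloc(K,A^\vee[p^n])=0$, then every element of the Tate-Shafarevich group of $A$ is divisible by $p^n$ in $H^1(K,A)$; see \cite{CS,Creutz}. So our vanishing results also apply to Cassels' question on this divisibility.
\end{enumerate}

Sah's Lemma, which is used in \cite{GGR}, needs a central element. The local conditions allow us to work with an arbitrary Galois element instead. For large primes we use an element of order dividing $p-1$, an idea of F.~Gillibert and Ranieri \cite{GR18}. Their criterion also assumes that $H^1(\Gal(K(A[p])/K),A[p])$ vanishes, and we remove this assumption by means of a theorem of Guralnick. For the other primes we grade a $p$-adic Lie lattice by the norms of eigenvalues. This is an integral variant of the weight arguments of Serre \cite{Serre} for abelian varieties and of Jossen \cite{Jossen} for $1$-motives. The use of (I) follows Faltings' computation of heights under isogeny \cite{Faltings}.

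\section{Proofs}

Throughout, $\mathcal{G}_K:=\Gal(\bar K/K)$. The group $G$ is an extension of $B$ by the product of a torus $S$ and a vector group. Multiplication by $n$ is surjective on $G(\bar K)$, and there is an exact sequence
$$
0\to S[n]\to G[n]\to B[n]\to 0 .
$$
If $r=0$ then $G$ is a vector group and there is nothing to prove, so we assume $r\geq1$.

\subsection{Cohomological characterisation of the Grunwald-Wang number}

Let $V$ be a finite $\mathcal{G}_K$-module. By Chebotarev's theorem, a cocycle $c$ whose class lies in $\Hloc(K,V)$ satisfies
\begin{equation}
\label{eq:local}
c(\sigma)\in(\sigma-1)V\qquad\text{for all }\sigma\in\mathcal{G}_K.
\end{equation}
Thus $c$ factors through the image of $\mathcal{G}_K$ in the automorphism group of $V$, and is a coboundary on every cyclic subgroup of this image. Given $\sigma$, we may therefore subtract a coboundary so that $c(\sigma)=0$; this preserves \eqref{eq:local}.

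We say that $P\in G(K)$ is \emph{locally divisible} by $n$ if $P\in nG(K_v)$ for almost all $v$. This means that the image of $P$ under the Kummer injection $G(K)/nG(K)\to H^1(K,G[n])$ lies in $\Hloc(K,G[n])$.

Let $w_p\in\{0,1,\dots,\infty\}$ be the least $w$ such that, for all $k\geq0$, every point locally divisible by $p^{w+k}$ lies in $p^kG(K)$.

\begin{lemma}
\label{lem:prime}
\begin{enumerate}
\item[(i)] An integer $W$ satisfies \eqref{eq:GW} if and only if $\ord_p(W)\geq w_p$ for all $p$.
\item[(ii)] If $\Hloc(K,G[p^n])=0$ for all $n$, then $w_p=0$.
\item[(iii)] If $m_p$ is finite and $p^b$ kills $\Hloc(K,G[p^n])$ for all $n$, then $w_p\leq b+m_p$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The condition is sufficient by the Chinese remainder theorem. Conversely, let $W=p^wW'$ satisfy \eqref{eq:GW}, with $p\nmid W'$. If $P$ is locally divisible by $p^{w+k}$, then $W'P$ is locally divisible by $Wp^k$. So $W'P$ lies in $p^kG(K)$, and hence so does $P$.

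(ii) This follows from the injectivity of the Kummer map.

(iii) Put $m=m_p$, and let $P$ be locally divisible by $p^{b+m+k}$. Then $p^bP\in p^{b+m+k}G(K)$, so $P=p^{m+k}Q+t$ with $Q\in G(K)$ and $t\in G(K)[p^b]$. The point $t$ is locally divisible by $p^{m+k}$. Suppose that $t\neq0$. Then $G(K_v)$ has a point of order $p^{m+1}$ for almost all $v$. By Chebotarev's theorem, every $\sigma\in\mathcal{G}_K$ fixes a point of order $p^{m+1}$, so that $p^{m+1}$ divides $\det(\sigma-1\mid T_pG)$. This determinant divides $D_p(\sigma)$, which contradicts the definition of $m$. Hence $t=0$.
\end{proof}

\begin{lemma}
\label{lem:frob}
Let $v$ be a place of norm $q$ at which $B$ has potentially good reduction. There is a non-zero integer $D_v$ with $|D_v|\leq(2q^{rM})^{2^r}$, such that $m_p\leq\ord_p(D_v)$ for all $p\nmid q$. In particular $\lambda$ is a positive integer.
\end{lemma}

\begin{proof}
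Let $\sigma$ be an element of a decomposition group at $v$ which lifts Frobenius, and let $p\nmid q$. By \cite[Theorem~3]{ST}, the characteristic polynomial of $\sigma$ on $T_pB$ has integer coefficients independent of $p$, and its roots have absolute value $q^{1/2}$. The same holds on $T_pS=X_*(S)\otimes\Z_p(1)$, with absolute value $q$. So $D_v:=D_p(\sigma)$ is an integer independent of $p$. It is non-zero and satisfies the stated bound, because $1<|\alpha_I|\leq q^r$ for all non-empty $I$. The last assertion follows by using two places of distinct residue characteristics.
\end{proof}

\subsection{Large primes}

We shall use the following theorem of Guralnick \cite[Theorem~A]{Guralnick}. If a finite group $\Delta$ with no non-trivial normal $p$-subgroup acts faithfully on an $\F_p$-vector space $E$ of dimension at most $p-3$, then $H^1(\Delta,E)=0$.

\begin{proposition}
\label{prop:large}
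Let $p\geq r+3$. Assume that some element of $\mathcal{G}_K$ has all its eigenvalues on $G[p]$ in $\F_p\setminus\{1\}$. Then $\Hloc(K,G[p^n])=0$ for all $n$.
\end{proposition}

\begin{proof}
Let $V=G[p^n]$, and let $\Gamma$ be the image of $\mathcal{G}_K$ in $\GL(V)$. Raising the given element to a suitable $p$-power, we obtain $\tau\in\Gamma$ of order prime to $p$, with the same eigenvalues modulo $p$. Then $\tau^{p-1}=1$, and $\tau-1$ is invertible on $V$. Let $c$ be a cocycle on $\Gamma$ satisfying \eqref{eq:local}, normalised by $c(\tau)=0$.

Let $E$ be the semisimplification of $G[p]$, and let $\Pi$ be the kernel of the action of $\Gamma$ on $E$. It is a normal $p$-subgroup of $\Gamma$. We first show that $c$ vanishes on $\Pi$.

Every $p$-subgroup $\Pi'$ normalised by $\tau$ is generated by cyclic subgroups normalised by $\tau$. Indeed, as $\tau^{p-1}=1$, the Frattini quotient of $\Pi'$ is a direct sum of $\tau$-stable lines. If $\Pi'$ is not cyclic, the inverse images of these lines are proper $\tau$-stable subgroups which generate $\Pi'$, and we conclude by induction on the order.

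So let $\langle x\rangle\subseteq\Pi$ be normalised by $\tau$. It has index prime to $p$ in $\langle x,\tau\rangle$, and $c$ is a coboundary on $\langle x\rangle$. Therefore $c$ is a coboundary on $\langle x,\tau\rangle$, say $c(\gamma)=(\gamma-1)u$. Now $(\tau-1)u=c(\tau)=0$ forces $u=0$, whence $c(x)=0$. This proves that $c$ vanishes on $\Pi$.

It follows that $c$ is inflated from $H^1(\Gamma/\Pi,V^\Pi)$. The group $\Gamma/\Pi$ acts faithfully and semisimply on $E$, so it has no non-trivial normal $p$-subgroup. By Guralnick's theorem, $H^1(\Gamma/\Pi,E)=0$. Every composition factor of $V^\Pi$ is a direct summand of $E$, so $H^1(\Gamma/\Pi,V^\Pi)=0$ by d\'evissage.
\end{proof}

\begin{corollary}
\label{cor:large}
If $p\geq r+3$ and $m_p=0$, then $\Hloc(K,G[p^n])=0$ for all $n$.
\end{corollary}

\begin{proof}
Choose $\sigma$ such that $D_p(\sigma)$ is a unit, and put $\tau=\sigma^{(p^M-1)/(p-1)}$. Let $\alpha$ be an eigenvalue of $\sigma$ on $G[p]$, of degree $e\leq r$ over $\F_p$. The corresponding eigenvalue of $\tau$ is $(\alpha\alpha^p\cdots\alpha^{p^{e-1}})^{M/e}\in\F_p$. The bracket is a product of distinct eigenvalues of $\sigma$, so its $M$th power is not $1$. Hence Proposition~\ref{prop:large} applies.
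\end{proof}

\subsection{The remaining primes}

\begin{lemma}
\label{lem:lattice}
Let $H$ be a closed subgroup of $\GL_k(\Z_p)$, and put $s=k^2$. There is an open normal subgroup $H_2$ of $H$, contained in $1+p^2M_k(\Z_p)$, such that $\log H_2$ is a $\Z_p$-module and
$$
\ord_p[H:H_2]\leq s(\lceil\log_2s\rceil+3).
$$
\end{lemma}

\begin{proof}
Let $H_1=H\cap(1+p^2M_k(\Z_p))$, so that $\ord_p[H:H_1]\leq2s$. The pro-$p$ group $H_1$ has rank at most $s$ \cite[Theorems~3.8 and~5.2]{DDMS}. By \cite[Theorem~3.10]{DDMS} it has a powerful open characteristic subgroup $H_2$ of index at most $p^{s(\lceil\log_2s\rceil+1)}$.

The $p^j$th powers of the elements of $H_2$ form a subgroup \cite[Theorem~3.6]{DDMS}. Therefore, for $x,y\in H_2$, the compact set $\log H_2$ contains $p^{-j}\log(x^{p^j}y^{p^j})$ for all $j$. It then contains their limit $\log x+\log y$. So $\log H_2$ is a closed additive subgroup, that is, a $\Z_p$-module.
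\end{proof}

\begin{proposition}
\label{prop:all}
For all $p$ and $n$, the group $\Hloc(K,G[p^n])$ is killed by $p^{2(r+1)^4(m_p+1)}$.
\end{proposition}

\begin{proof}
Write $T=T_pG$, $m=m_p$ and $s=(r+1)^2$. Let $\Gamma$ be the image of $\mathcal{G}_K$ in $\GL(T)$, and choose $F\in\Gamma$ with $\ord_pD_p(F)=m$. Let $c:\Gamma\to T/p^nT$ be a cocycle satisfying \eqref{eq:local}, normalised by $c(F)=0$.

\medskip
\emph{Linearisation.} We view $T\rtimes\GL(T)$ as the group of matrices $\left(\begin{smallmatrix}\gamma&t\\0&1\end{smallmatrix}\right)$ in $\GL_{r+1}(\Z_p)$. By the cocycle relation,
$$
H:=\{(t,\gamma)\in T\rtimes\Gamma\mid t\bmod p^nT=c(\gamma)\}
$$
is a closed subgroup. It surjects onto $\Gamma$ and contains $(0,F)$. Let $H_2$ be given by Lemma~\ref{lem:lattice}. Then $\mathfrak h:=\log H_2$ is a $\Z_p$-submodule of $T\oplus p^2\End(T)$, stable under the action $F\cdot(y,X)=(Fy,FXF^{-1})$.

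We have $\exp(y,X)=(\psi(X)y,e^X)$, where $\psi(X)=\sum_{j\geq0}X^j/(j+1)!$ lies in $\GL(T)$. Since $e^X-1=\psi(X)X$, condition \eqref{eq:local} gives
\begin{equation}
\label{eq:lie}
y\in XT+p^nT\qquad\text{for all }(y,X)\in\mathfrak h .
\end{equation}

\emph{A grading.} Let $L/\Q_p$ be the splitting field of the characteristic polynomial of $F$ on $T$. Its degree divides $M$. Consider the Galois-invariant homomorphism
$$
\nu:\mathcal{O}_L^\times\to(\Z/p^{m+1}\Z)^\times,\qquad \nu(\beta)=\norm_{L/\Q_p}(\beta)\bmod p^{m+1}.
$$
If $\alpha$ is an eigenvalue of $F$ on $T$, then $\norm_{L/\Q_p}(\alpha)=\alpha_I^{[L:\Q_p(\alpha)]}$, where $I$ indexes the distinct conjugates of $\alpha$. So $\norm_{L/\Q_p}(\alpha)-1$ divides $D_p(F)$, and therefore
\begin{equation}
\label{eq:noweight}
\nu(\alpha)\neq1\qquad\text{for every eigenvalue $\alpha$ of $F$ on $T$.}
\end{equation}

Let $f$ be the characteristic polynomial of $F$ on $T\oplus\End(T)$. It has degree at most $s$, and its roots lie in $\mathcal{O}_L^\times$. Write $f=\prod_\xi f_\xi$, where $f_\xi\in\Z_p[Z]$ collects the roots $\beta$ with $\nu(\beta)=\xi$. We call the kernel of $f_\xi(F)$, in $T\otimes\Q_p$ or in $\End(T)\otimes\Q_p$, the part of weight $\xi$. As $\nu$ is multiplicative, an endomorphism of weight $\xi$ sends vectors of weight $\eta$ to vectors of weight $\xi\eta$.

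If $\nu(\beta)\neq\nu(\beta')$ then $\ord_p(\beta-\beta')<m+1$. Hence the resultant of $f_\xi$ and $f/f_\xi$ divides $p^a$, where $a=\lfloor(m+1)s^2/4\rfloor$. Consequently there are polynomials $\pi_\xi\in\Z_p[Z]$ such that $\pi_\xi(F)$ is $p^a$ times the projection onto the part of weight $\xi$.

\medskip
\emph{Conclusion.} Let $(y,X)\in\mathfrak h$. Then $(y_\xi,X_\xi):=\pi_\xi(F)(y,X)$ also lies in $\mathfrak h$. By \eqref{eq:lie} we can write
$$
y_\xi=X_\xi t+p^nt'\qquad\text{with } t,t'\in T.
$$
By \eqref{eq:noweight}, $t$ has no component of weight $1$, so $X_\xi t$ has no component of weight $\xi$. Applying $\pi_\xi(F)$ we get $p^ay_\xi\in p^nT$. Summing over $\xi$ gives $p^{2a}y\in p^nT$.

Thus the cocycle $p^{2a}c$ vanishes on the image of $H_2$ in $\Gamma$, whose index divides $[H:H_2]$. By restriction and corestriction, the class of $c$ is killed by $p^b$, where
$$
b=2a+s(\lceil\log_2s\rceil+3)\leq\tfrac12(m+1)s^2+\tfrac32s^2\leq2(m+1)s^2 .
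$$
Here we used that $s\geq4$.
\end{proof}

\subsection{The determinant obstruction}

We recall the theorem of Larsen and Pink \cite[Theorem~0.2]{LP}. There is a constant $J(r)$ such that every subgroup $\Delta$ of $\GL_r(\F_p)$ has normal subgroups $\Delta_3\subseteq\Delta_2\subseteq\Delta_1$ with the following properties: $[\Delta:\Delta_1]\leq J(r)$; the group $\Delta_1/\Delta_2$ is a direct product, possibly empty, of finite simple groups of Lie type in characteristic $p$; the group $\Delta_2/\Delta_3$ is abelian of order prime to $p$; and $\Delta_3$ is a $p$-group.

\begin{proof}[Proof of Theorem~\ref{thm:det}]
Let $E$ be the semisimplification of $G[p]$, and let $\Delta$ be the image of $\mathcal{G}_K$ in $\GL(E)$. Then $\Delta_3$ is trivial. The group $\Delta_1/\Delta_2$ permutes the characters of $\Delta_2$ occurring in $E\otimes\bar\F_p$, and there are at most $r$ of them. Its simple factors have order divisible by $p>r$, so this action is trivial. Hence $\Delta_2$ is central in $\Delta_1$. Since $\Delta_1/\Delta_2$ is perfect, we also have
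\begin{equation}
\label{eq:perfect}
\Delta_1=\Delta_2\,[\Delta_1,\Delta_1].
\end{equation}

Decompose each simple summand of $E$ into simple $\Delta_1$-modules, and call these $U_1,\dots,U_k$, with $k\leq r$. An element $z\in\Delta_2$ acts on $U_i$ as an element $z_i$ of the field $\F_{p^{e_i}}=\End_{\Delta_1}(U_i)$, where $e_i\leq r$. So $z^{(p^M-1)/(p-1)}$ acts on $U_i$ as the scalar
$$
\chi_i(z):=\norm_{\F_{p^{e_i}}/\F_p}(z_i)^{M/e_i}\in\F_p^\times .
$$
Since $\Hloc(K,G[p^n])\neq0$, Proposition~\ref{prop:large} shows that one of these scalars is $1$. Thus $\Delta_2$ is the union of the kernels of the $\chi_i$. One of these kernels has index at most $r$, and then $\chi_i^M=1$.

The determinant of $z$ on $U_i$ is a power of the norm of $z_i$. So $(\det U_i)^{M^2}$ is trivial on $\Delta_2$, and hence on $\Delta_1$ by \eqref{eq:perfect}. Let $U$ be the simple summand of $E$ which contains $U_i$. Its restriction to $\Delta_1$ is a sum of conjugates of $U_i$, by Clifford's theorem. Therefore $\det U$ has order at most $J(r)M^2$.

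If $U$ is a composition factor of $B[p]$, we are done. Otherwise $U$ is a composition factor of $X_*(S)\otimes\mu_p$. Then $\det U$ is the $(\dim U)$th power of the cyclotomic character, multiplied by a character of the image of $\mathcal{G}_K$ in $\GL(X_*(S))$. This image has order at most $3^{g^2}$ by Minkowski's lemma. Hence $[K(\zeta_p):K]\leq g\,3^{g^2}J(r)M^2$.
\end{proof}

The next lemma converts a trivial determinant into a jump of the Faltings height $h$. If $\phi:A\to A'$ is an isogeny of semistable abelian varieties over $K$, and $\mathcal U$ is the kernel of its extension to the connected N\'eron models, then \cite[Lemma~5]{Faltings}
\begin{equation}
\label{eq:faltings}
h(A')-h(A)=\tfrac12\log\deg\phi-\tfrac1d\log\#\big(0^*\Omega^1_{\mathcal U/\mathcal{O}_K}\big).
\end{equation}

\begin{lemma}
\label{lem:etale}
Let $A/K$ be a semistable abelian variety of dimension at most $g$, and let $p>2gd+1$. If $U\subseteq A[p]$ is a Galois submodule with trivial determinant, then $h(A/U)-h(A)=\frac12\log\#U$.
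\end{lemma}

\begin{proof}
By \eqref{eq:faltings}, it suffices to show that $\mathcal U$ is \'etale at each place $v\mid p$. We work over the strict henselisation at $v$, whose ramification index $e$ is at most $d$. Let $\mathcal U^{\mathrm f}$ be the finite part of the quasi-finite flat group scheme $\mathcal U$, and let $U^{\mathrm f}\subseteq U$ be its generic fibre. By semistability, inertia acts trivially on $U/U^{\mathrm f}$ \cite[Expos\'e~IX]{SGA7}. So $\det U^{\mathrm f}$ is trivial on inertia.

Since $e<p-1$, Raynaud's classification \cite[\S\S3.3--3.4]{Raynaud} applies. Each Jordan-H\"older factor of $\mathcal U^{\mathrm f}$, of order $p^k$, has equations $X_i^p=\delta_iX_{i+1}$ for $i\in\Z/k\Z$, with $0\leq v(\delta_i)\leq e$. Inertia acts on its determinant over $\F_p$ by $\theta^{\sum_iv(\delta_i)}$, where $\theta$ is the fundamental character of level one, which has order $p-1$. The sum of the exponents over all factors is thus divisible by $p-1$, and it is at most $2ge<p-1$. So all the $\delta_i$ are units, and $\mathcal U^{\mathrm f}$ is \'etale.
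\end{proof}

\subsection{Proof of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first assertion is in Lemma~\ref{lem:frob}. If $p$ does not divide $(r+2)!\,\lambda$, then Corollary~\ref{cor:large} shows that $\Hloc(K,G[p^n])=0$ for all $n$, and $w_p=0$ by Lemma~\ref{lem:prime}(ii).

Otherwise $\ord_p((r+2)!\,\lambda)\geq\max(1,m_p)$. By Proposition~\ref{prop:all} and Lemma~\ref{lem:prime}(iii), both $w_p$ and the valuation of the exponent of $\Hloc(K,G[p^n])$ are at most
$$
2(r+1)^4(m_p+1)+m_p\leq5(r+1)^4\max(1,m_p).
$$
We conclude by Lemma~\ref{lem:prime}(i).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:good}]
If $v$ and $v'$ are the two places, then $\lambda$ divides $D_vD_{v'}$ by Lemma~\ref{lem:frob}. The first bound now follows from Theorem~\ref{thm:main}. For the second, note that two of the first $\ell+2$ prime numbers lie below places of potentially good reduction. These places have norm at most $(\ell+2)^{2d}$.
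\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sandwich}]
In this proof, ``bounded'' means bounded in terms of $g$ and $d$. Let $p$ divide $W(G,K)$, so that $\Hloc(K,G[p^n])\neq0$ for some $n$.

Let $K_1=K(B[12])$, which has bounded degree. Over $K_1$ the variety $B$ is semistable \cite[Expos\'e~IX]{SGA7}, and all its endomorphisms are defined \cite{Silverberg}. To bound $p$, we may assume that $p\geq2g+3$, that $p\nmid[K_1:K]$ and that $[K_1(\zeta_p):K_1]>c(g)$. Restriction to $K_1$ is then injective on $\Hloc(K,G[p^n])$. By Theorem~\ref{thm:det} applied over $K_1$, the $\mathcal{G}_{K_1}$-module $B[p]$ has a composition factor $U$ whose determinant has order at most $c(g)$. Let $K_2/K_1$ be the extension cut out by $\det U$.

\medskip
\emph{Proof that {\rm (I)} implies {\rm (LG)}.} Replacing $B$ by a $K_1$-isogenous variety, we may assume that $U$ is a submodule of $B[p]$. We may also assume that $p>2g[K_2:\Q]+1$. Then Lemma~\ref{lem:etale}, applied over $K_2$, gives
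$$
h(B/U)-h(B)\geq\tfrac12\log p .
$$
By (I) there is an isogeny $\phi:B\to B/U$ of bounded degree, and \eqref{eq:faltings} gives $h(B/U)-h(B)\leq\frac12\log\deg\phi$. Hence $p\leq\deg\phi$ is bounded.

\medskip
\emph{Class {\rm (a)}.} Here $B$ is $K_1$-isogenous to a product of elliptic curves. By the Brauer-Nesbitt theorem, $U$ is a composition factor of $C[p]$ for one of these curves $C$. If $U$ were equal to $C[p]$, its determinant would be the cyclotomic character, whose order exceeds $c(g)$. So $U$ has dimension one. Then $C$, or a curve isogenous to $C$, has a point of order $p$ over $K_2$. By Merel's theorem \cite{Merel}, $p$ is bounded.

\medskip
\emph{Class {\rm (b)}.} If $p\geq2g+3$, then $p$ divides $\lambda$ by Theorem~\ref{thm:main}. So $p$ divides the integer $D_v$ attached by Lemma~\ref{lem:frob} to the given place above $2$. This place has norm at most $2^d$, so $p$ is bounded.

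\medskip
\emph{Proof that {\rm (LG)} implies {\rm (T)}.} Let $A/K$ have a rational point of prime order $p$. The variety $(A\times A^\vee)^4$ has the same property, and it is principally polarised over $K$ by Zarhin's trick \cite{Zarhin}. By Theorem~\ref{thm:example}, proved below, $p$ divides the Grunwald-Wang number of a group of bounded dimension over a field of bounded degree.
\end{proof}

\subsection{Examples}

We now prove Theorem~\ref{thm:example}. Let $x\in A(K)$ have order $N>1$. We write the groups $F^\times/(F^\times)^N$ additively.

For a field $F\supseteq K$, a point $Q\in A^\vee(F)$ defines an extension of $A$ by $\Gm$ over $F$. The sequence of its $N$-torsion subgroups has a connecting map
$$
A(F)[N]\to H^1(F,\mu_N)=F^\times/(F^\times)^N,\qquad y\mapsto\langle y,Q\rangle .
$$
This pairing is bilinear. Up to a sign which plays no role, $\langle y,Q\rangle$ is the image of the Kummer class of $Q$ under the Weil pairing $e_N(y,\cdot):A^\vee[N]\to\mu_N$.

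\subsubsection*{The choice of the field}

Four times the principal polarisation of $A^\vee$ is represented by a very ample line bundle over $K$. A general linear projection then gives a finite morphism $\pi:A^\vee\to\mathbb{P}^a$ of degree $4^aa!$. Put $Y=A^\vee\times A^\vee$, and consider the finite cover
$$
Y\xrightarrow{\ [N]\ }Y\xrightarrow{\ \pi\times\pi\ }\mathbb{P}^a\times\mathbb{P}^a .
$$
By Hilbert's irreducibility theorem, some $K$-point of the base has a fibre which is \'etale and irreducible over $K(\zeta_N)$. Let $Q=(Q_1,Q_2)$ be a point above it in the middle copy of $Y$, and put $K'=K(Q)$. Then $[K':K]=(4^aa!)^2$, and $\mathcal{G}_{K'(\zeta_N)}$ acts transitively on $[N]^{-1}(Q)$.

We claim that
\begin{equation}
\label{eq:injective}
A(K')[N]^2\to K'^\times/(K'^\times)^N,\quad(y_1,y_2)\mapsto\langle y_1,Q_1\rangle+\langle y_2,Q_2\rangle\quad\text{is injective.}
\end{equation}
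Indeed, let $y=(y_1,y_2)\neq0$, and let $NR=Q$. Over $K'(\zeta_N)$, the image of $y$ is, up to sign, the character $\sigma\mapsto e_N(y,\sigma R-R)$. By transitivity $\sigma R-R$ takes every value in $Y[N]$, so this character is non-trivial.

\subsubsection*{The group and the point}

Choose integers $u,w$ such that $Z^2+uZ+w$ is irreducible modulo every prime factor of $N$. In particular $w$ is coprime to $N$. Let $G$ be the extension of $A^2$ by $\Gm^2$ over $K'$ whose class is
$$
\begin{pmatrix}Q_1&Q_2\\-wQ_2&Q_1-uQ_2\end{pmatrix}\in M_2(A^\vee(K'))=\operatorname{Ext}^1(A^2,\Gm^2).
$$
Over any field $F\supseteq K'$, the connecting map of $0\to\mu_N^2\to G[N]\to A[N]^2\to0$ is
$$
\partial(y_1,y_2)=\big(\langle y_1,Q_1\rangle+\langle y_2,Q_2\rangle,\ -w\langle y_1,Q_2\rangle+\langle y_2,Q_1-uQ_2\rangle\big).
$$
A point of $\Gm^2(F)$ lies in $NG(F)$ if and only if its class in $H^1(F,\mu_N^2)$ lies in $\partial(A(F)[N]^2)$.

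Let $b_i\in K'^\times$ represent $\langle x,Q_i\rangle$ for $i=1,2$, and let $P\in\Gm^2(K')\subseteq G(K')$ be the point with coordinates $b_1$ and $1$.

\subsubsection*{Local divisibility}

Let $v\nmid N$ be a finite place of $K'$ at which $b_1$ and $b_2$ are units. The units modulo $N$th powers form a cyclic group at $v$. So $b_1$ and $b_2$ generate a cyclic subgroup of it, with generator $\beta$ and order $N'\mid N$. Write $b_i=k_i\beta$, where $k_1$ and $k_2$ generate the unit ideal of $\Z/N'\Z$. For integers $j_1,j_2$ we have, in column notation,
$$
\partial(j_1x,j_2x)=\begin{pmatrix}k_1&k_2\\-wk_2&k_1-uk_2\end{pmatrix}\begin{pmatrix}j_1\\j_2\end{pmatrix}\beta .
$$
The determinant $k_1^2-uk_1k_2+wk_2^2$ is invertible modulo $N'$, by the choice of $u$ and $w$. Hence the image of $\partial$ contains $\langle\beta\rangle^2$, which contains the class of $P$. Thus $P\in NG(K'_v)$.

\subsubsection*{Failure of global divisibility}

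Suppose that $jP\in NG(K')$. Then $\partial(y_1,y_2)=(\langle jx,Q_1\rangle,0)$ for some $y_1,y_2\in A(K')[N]$. Comparing first coordinates and using \eqref{eq:injective}, we get $y_1=jx$ and $y_2=0$. The second coordinate then gives $\langle wjx,Q_2\rangle=0$, so $wjx=0$ by \eqref{eq:injective} again. Hence $N\mid j$.

So $P$ is locally divisible by $N$, and has order exactly $N$ in $G(K')/NG(K')$. Let $p^k$ be the exact power of a prime $p$ dividing $N$. Then $P$ has order $p^k$ in $G(K')/p^kG(K')$. If we had $w_p<k$, then $P$ would lie in $p^{k-w_p}G(K')$, and this order would be at most $p^{w_p}$. Therefore $w_p\geq k$, and $N$ divides $W(G,K')$ by Lemma~\ref{lem:prime}(i). This proves Theorem~\ref{thm:example}. \qed

\end{document}
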